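# The Largest Circles Decide: A Sharp Density Threshold for Circle Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding whether a set of circles fits into a given container is $\mathsf{NP}$-hard, while sets of small total area always fit. We locate the density at which the problem becomes hard.

For every convex container and every $\varepsilon>0$, a set of circles of density at most $\pi/\sqrt{12}-\varepsilon$ can be packed if and only if its $N$ largest circles can be packed. The number $N$ depends only on the container and on $\varepsilon$, and is polynomial in $1/\varepsilon$. For a fixed semialgebraic container, this gives an exact linear-time test at every density below $\pi/\sqrt{12}\approx 90.69\%$. The same holds for balls in every dimension, up to the optimal sphere packing density.

The threshold is sharp: packing circles of density at most $\pi/\sqrt{12}$ into an equilateral triangle is strongly $\mathsf{NP}$-hard.

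As a consequence, the critical density of every convex container in the plane is determined by sets whose cardinality is bounded by an absolute constant. For semialgebraic convex containers it can be computed exactly.

## 1 Introduction

How full must a container be before it becomes hard to tell whether a set of circles fits into it?

The *density* of a set of circles is its combined area divided by the area of the container. At low density there is nothing to decide. Fekete, Morr and Scheffer [1] showed with their Split Packing algorithm that every set of density at most $\pi/(3+2\sqrt2)\approx53.90\%$ fits into a square, and that this *critical density* cannot be increased. They also determined it for right and obtuse triangles. Their work continues that of Moon and Moser [2] and of Meir and Moser [3] on squares and cubes. Later, Fekete, Keldenich and Scheffer [4] proved that the critical density of a circular container is $1/2$, and Fekete et al. [5] settled the case of squares in a disk. Each of these results needs an argument tailored to its container, and the last two rely on computer assistance.

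At high density the problem is intractable. Demaine, Fekete and Lang [6] proved $\mathsf{NP}$-hardness for squares, rectangles and equilateral triangles. Their construction for the triangle puts a circle into every pocket of a hexagonal packing, so its large instances have density above $95\%$.

Between these regimes, some sets fit and others do not. The known approximation schemes, such as those of Miyazawa et al. [7] and Acharya et al. [8], enlarge the container, use further containers, or omit circles. To our knowledge, no exact polynomial-time test was known for this range.

### 1.1 Results

We show that the nature of the problem changes at the density of the hexagonal packing,
$$\Delta_2=\pi/\sqrt{12}\approx 90.69\%.$$

**Below the threshold.** A set of density at most $\Delta_2-\varepsilon$ can be packed if and only if its $N=\mathrm{poly}(1/\varepsilon)$ largest circles can (Theorem 1). This holds for every container with a reasonable boundary, convex or not. It also holds in dimension $d$, with the optimal sphere packing density $\Delta_d$ in place of $\Delta_2$. For a fixed semialgebraic container and fixed $\varepsilon$, packability can therefore be decided exactly in linear time (Theorem 2).

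**At the threshold.** At density $\Delta_2$, no bounded number of circles suffices for any convex container (Corollary 1). For the equilateral triangle, the problem becomes strongly $\mathsf{NP}$-hard (Theorem 4). Thus, unless $\mathsf P=\mathsf{NP}$, packing sets of density at most $\delta$ into this triangle is solvable in polynomial time if and only if $\delta<\Delta_2$.

**Worst cases.** The authors of [1] ask for the critical densities of further containers, such as ovals, regular polygons and quadrilaterals, and note that it is unclear what the worst instances look like. We prove that a bounded number of circles always forms a worst case, with one bound for all convex containers. This reduces each of these questions to a finite computation (Theorem 3).

Our bound on $N$ has a very large exponent, so these computations are not practical. Hardness at the threshold is proved for the equilateral triangle only.

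### 1.2 Key Ideas

Circles that are small compared with the available space can be packed with density close to $\Delta_2$, whatever their mixture of sizes. We therefore choose a radius $\rho$, keep the circles larger than $\rho$ where a given packing puts them, and fill the remaining space with the others. Circles of radius close to $\rho$ cause a loss. On the other hand, a large circle uses its own area with density $1$, which exceeds $\Delta_2$. A weighted average over $\rho$ shows that this gain pays for the loss at some radius that is only polynomially small. Separating scales is a familiar device [7, 8, 9]; here it is done without enlarging the container or omitting a circle.

For hardness, we follow [6] in filling a triangle with a hexagonal packing of equal circles. We cannot afford to fill its inner pockets, so we use only the pockets along the walls, each of which holds two small circles. The container is made very slightly too large. We show that the hexagonal packing must then stay rigid but turn by a tiny angle. This gives the wall pockets different sizes, and filling them is a numerical matching problem.

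## 2 Packing Small Balls into Cubes

Fix a dimension $d\ge2$. Let $\omega$ be the volume of the unit ball and $\Delta=\Delta_d$ the largest density of a packing of equal balls in $\mathbb R^d$. We use only that $\omega/2^d\le\Delta<1$.

**Definition 1.** A *set of balls* is a finite multiset of radii $r_1\ge\dots\ge r_n>0$, with volumes $v_i=\omega r_i^d$. It can be *packed* into a region if the balls can be placed in it with disjoint interiors.

We need the theorem of Meir and Moser [3]: cubes of largest side $x<s$ and combined volume at most $x^d+(s-x)^d$ can be packed into a cube of side $s$. We combine it with linear grouping, as in [10].

**Lemma 1.** *Balls of radius at most $r$ and combined volume $V\le\Delta s^d\big(1-3d\sqrt{r/s}\big)$ can be packed into a cube of side $s$.*

*Proof.* Put $\lambda=\sqrt{s/r}$. We may assume $\lambda>3d$, since otherwise there are no balls. Averaging over the translates of a cube of side $\lambda-2$ in densest packings shows that a cube of side $\lambda$ holds $\mu=\lceil\Delta(\lambda-2)^d/\omega\rceil$ unit balls.

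Cut the sorted list into consecutive groups of $\mu$ balls, the last possibly smaller. If $\rho_j$ is the largest radius in group $j$, that group fits into a cube of side $\lambda\rho_j$. The largest of these cubes has side $x\le\lambda r=s/\lambda$. Every ball in group $j-1$ has radius at least $\rho_j$, so
$$\sum_{j\ge2}(\lambda\rho_j)^d\le\frac{\lambda^dV}{\omega\mu}\le s^d\,\frac{1-3d/\lambda}{(1-2/\lambda)^d}\le s^d(1-1/\lambda)^d\le(s-x)^d .$$
The theorem of Meir and Moser packs the cubes. ∎

The following procedure distributes balls of radius at most $\rho$ over cubes of side $s=64d^2\rho$.

> **Algorithm 1: Fill.** Process the balls in descending order of size. Open a cube, and let $r$ be the radius of the first ball assigned to it. Assign balls to it as long as their combined volume is at most $\Delta s^d(1-3d\sqrt{r/s})$. Then open the next cube. Pack each cube by Lemma 1.

**Lemma 2.** *The number $J$ of cubes used by Fill satisfies*
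$$Js^d\le2s^d+\frac1\Delta\sum_i v_i\Big(1+\sqrt{r_i/\rho}\Big).$$

*Proof.* Write $\theta(r)=\sqrt{r/s}\le1/(8d)$. A ball of radius $r$ has volume
$$\omega s^d\theta(r)^{2d}\le\Delta s^d\theta(r).$$
In particular, every cube accepts its first ball. Let $\theta_j$ be the value of $\theta$ for the first ball of cube $j$, and let $V_j$ be the volume assigned to that cube. For $j<J$ the next ball was rejected, so
$$V_j>\Delta s^d(1-4d\theta_j)\ge\Delta s^d/2 .$$
Summing gives
$$(J-1)s^d\le\frac1\Delta\sum_iv_i+\sum_{j<J}4ds^d\theta_j .$$
The term with $j=1$ is at most $s^d/2$. For $j\ge2$, the term is at most $8d\theta_jV_{j-1}/\Delta$. Every ball in cube $j-1$ satisfies $8d\theta_j\le8d\theta(r_i)=\sqrt{r_i/\rho}$, and the claim follows. ∎

## 3 Deciding by the Largest Balls

**Definition 2.** A *container* is a compact set $Q\subset\mathbb R^d$ of volume $|Q|>0$ that has a *boundary constant* $L\ge1$. This means that, for every $t>0$, the points of $Q$ within distance $t$ of its boundary have volume at most $Lt\,|Q|^{(d-1)/d}$.

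Every polygon is a container. So is every convex body, with $L$ equal to its surface area divided by $|Q|^{(d-1)/d}$.

In this section we scale so that $|Q|=1$. We fix $0<\varepsilon<1$ and a set of balls with $\sum_i v_i\le\Delta-\varepsilon$. For a radius $\rho$, call ball $i$ *large* if $r_i>\rho$, and *small* otherwise. Put
$$A(\rho)=\sum_{r_i>\rho}v_i,\qquad E(\rho)=\sum_iv_i\min\Big\{\frac{r_i}{\rho},\frac{\rho}{r_i}\Big\}^{1/2},\qquad K=(1+64d^{5/2})^d .$$
The quantity $E(\rho)$ measures the volume of the balls with radius close to $\rho$.

**Lemma 3.** *Suppose that $\rho\le1$ and*
$$KE(\rho)+3KL\rho\le\varepsilon+(1-\Delta)A(\rho).\tag{1}$$
*Then every packing of the large balls into $Q$ extends to a packing of all balls.*

*Proof.* Take a grid of cubes of side $s=64d^2\rho$. Call a cube *free* if it lies in $Q$ and misses the large balls. Every point of $Q$ at distance more than $t=s\sqrt d$ from the boundary and from all large balls lies in a free cube.

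We have $Lt\le KL\rho$. For a large ball, convexity gives $(1+t/r_i)^d\le1+K\rho/r_i$. Hence the free cubes have combined volume at least
$$1-A(\rho)-KL\rho-K\sum_{\text{large}}v_i\,\rho/r_i .$$
The small balls have combined volume at most $\Delta-\varepsilon-A(\rho)$, and $2s^d\le2KL\rho$. By Lemma 2, the cubes needed for them have combined volume at most
$$2KL\rho+1-\frac{\varepsilon+A(\rho)}\Delta+\frac1\Delta\sum_{\text{small}}v_i\sqrt{r_i/\rho}.$$
The first quantity minus the second is at least
$$\frac1\Delta\Big(\varepsilon+(1-\Delta)A(\rho)-KE(\rho)-3KL\rho\Big)\ge0 .$$
So there are enough free cubes. ∎

It remains to find a suitable radius. Put
$$\gamma=\frac{1-\Delta}{8K},\qquad\rho_+=\frac{\varepsilon}{6KL},\qquad\rho_-=\rho_+\,(\varepsilon/4)^{1/\gamma}.$$

**Lemma 4.** *Some $\rho\in[\rho_-,\rho_+]$ satisfies (1).*

*Proof.* Write $\rho=\rho_+e^{-t}$ with $0\le t\le T$, where $e^{-\gamma T}=\varepsilon/4$. Write also $r_i=\rho_+e^{-t_i}$ and $t_i^+=\max\{t_i,0\}$. Ball $i$ contributes $v_ie^{-|t-t_i|/2}$ to $E(\rho)$, and it is large exactly when $t>t_i$. As $\gamma\le1/4$,
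$$\int_0^Te^{-\gamma t}e^{-|t-t_i|/2}\,dt\le8e^{-\gamma t_i^+},\qquad
\int_0^Te^{-\gamma t}\,\mathbf 1_{t>t_i}\,dt\ge\frac{e^{-\gamma t_i^+}-e^{-\gamma T}}{\gamma}.$$
Multiply the first inequality by $Kv_i$ and the second by $(1-\Delta)v_i$, and subtract. The terms containing $t_i^+$ cancel by the choice of $\gamma$. Summing over $i$ yields
$$\int_0^Te^{-\gamma t}\big(KE(\rho)-(1-\Delta)A(\rho)\big)\,dt\le\frac{e^{-\gamma T}}\gamma\le\frac\varepsilon2\int_0^Te^{-\gamma t}\,dt .$$
Thus $KE(\rho)-(1-\Delta)A(\rho)\le\varepsilon/2$ for some $t$. Finally, $3KL\rho\le\varepsilon/2$ throughout the interval. ∎

We can now state the first main result.

**Theorem 1.** *Let $Q\subset\mathbb R^d$ be a container with boundary constant $L$, and let $0<\varepsilon<1$. There is an integer $N=(2L/\varepsilon)^{O_d(1)}$, depending only on $d$, $L$ and $\varepsilon$, with the following property. A set of balls of density at most $\Delta_d-\varepsilon$ can be packed into $Q$ if and only if its $N$ largest balls can.*

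If the set has fewer than $N$ balls, the condition refers to all of them.

*Proof.* Put $N=\lceil1/(\omega\rho_-^d)\rceil$ and choose $\rho$ by Lemma 4. Each large ball has volume more than $\omega\rho_-^d$, so the large balls are among the $N$ largest. If those can be packed, Lemma 3 packs the whole set. The converse is trivial. ∎

### 3.1 Analysis

We call a container *semialgebraic* if it is described by finitely many polynomial inequalities with integer coefficients.

**Theorem 2.** *Fix a semialgebraic container $Q\subset\mathbb R^d$ and a number $\delta<\Delta_d$. Whether a set of $n$ balls of density at most $\delta$ can be packed into $Q$ can be decided with $O(n)$ comparisons and $O(1)$ arithmetic operations. For rational radii, the running time is polynomial in the input length.*

*Proof.* Take $N$ from Theorem 1. The statement that balls with radii $r_1,\dots,r_N\ge0$ can be packed into $Q$ is a fixed first-order formula over the reals. By quantifier elimination [11], it is equivalent to a fixed Boolean combination of polynomial inequalities in these radii with integer coefficients. Select the $N$ largest radii, padding with zeros if necessary, and evaluate these inequalities. ∎

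## 4 Worst Cases for Convex Containers

From now on $d=2$ and $\Delta=\pi/\sqrt{12}$. The *critical density* $\phi(Q)$ is the infimum of the densities of the sets that cannot be packed into $Q$.

To apply Theorem 1 to $\phi(Q)$, we must keep it away from $\Delta$. We use Oler's inequality [12, 13]: a compact convex set $X$ contains at most
$$\frac2{\sqrt3}|X|+\frac12\operatorname{per}(X)+1\tag{2}$$
points with mutual distances at least $1$.

Let $Q$ be convex with inradius $R$, and let $Q_r$ be the set of centers of circles of radius $r$ that lie in $Q$.

**Lemma 5.** *For $0<r\le R/10$, the smallest set of circles of radius $r$ that cannot be packed into $Q$ has area at most $\Delta|Q|-rR/3$.*

*Proof.* Put $P=\operatorname{per}(Q_r)\ge2\pi(R-r)$. By (2), the set has at most $|Q_r|/(\sqrt{12}\,r^2)+P/(4r)+2$ circles. Steiner's formula gives $|Q|\ge|Q_r|+rP+\pi r^2$. So the area of the set is at most
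$$\Delta|Q|-(\Delta-\pi/4)\,rP+(2-\Delta)\pi r^2\le\Delta|Q|-\pi rR\,(0.218-0.110).$$
This implies the claim. ∎

Every proper subset of this set can be packed, and the set has $\Omega(r^{-2})$ circles as $r\to0$. This shows that Theorem 1 cannot be extended to the threshold.

**Corollary 1.** *For every convex container in the plane, the number $N$ in Theorem 1 must be $\Omega(\varepsilon^{-2})$. No finite $N$ works for $\varepsilon=0$.*

Containers that are thin have a large boundary constant, but a single circle is their worst case.

**Lemma 6.** *If $|Q|\ge150R^2$, every set of circles of combined area at most $\pi R^2$ can be packed into $Q$.*

*Proof.* Insert the circles in descending order. The first one fits. Any later one has radius $r\le R/\sqrt2$. The set $Q_r$ contains a copy of $Q$ scaled by $1-r/R$, so
$$|Q_r|\ge150(1-1/\sqrt2)^2R^2>4\pi R^2 .$$
The earlier circles exclude centers of area at most $\sum_i\pi(r_i+r)^2\le4\pi R^2$. Hence a position remains. ∎

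**Theorem 3.** *There is an absolute constant $N_0$ such that, for every convex container $Q$ in the plane, $\phi(Q)$ is the infimum of the densities of the unpackable sets with at most $N_0$ circles. If $Q$ is also semialgebraic, then $\phi(Q)|Q|/\pi$ is an algebraic number that can be computed from the description of $Q$.*

*Proof.* If $|Q|\ge150R^2$, one circle suffices by Lemma 6. Otherwise, the inequality $\operatorname{per}(Q)\le2|Q|/R$ shows that $L=25$ is a boundary constant. Lemma 5 with $r=R/10$ then gives
$$\phi(Q)\le\Delta-2\cdot10^{-4}.$$
Let $N_0$ be the number from Theorem 1 for $L=25$ and $\varepsilon=10^{-4}$. In every unpackable set with density close enough to $\phi(Q)$, the $N_0$ largest circles are already unpackable, and their density is no larger.

Consequently, $\phi(Q)|Q|/\pi$ is the infimum of $r_1^2+\dots+r_{N_0}^2$ over the unpackable tuples. This number is defined by an explicit first-order formula, so quantifier elimination computes it. ∎

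The worst cases in [1] and [4] consist of one or two circles. This is not true in general, even for rectangles.

**Example.** Consider a $27\times20$ rectangle. Two circles with $r_1^2+r_2^2\le99.5$ fit into opposite corners. Indeed, $r_1<10$, and $t=r_1+r_2\le\sqrt{199}$ satisfies $(27-t)^2+(20-t)^2>t^2$.

Three circles of radius $5.755$ have $\sum r_i^2<99.4$, but do not fit. Their centers would lie in a $15.49\times8.49$ rectangle, so two would lie in the same $7.745\times8.49$ half. The diagonal of that half is shorter than $11.51$.

## 5 Nearly Tight Packings in Triangles

Let $T$ be an equilateral triangle of side $2(k-1)$, divided into equilateral *cells* of side $2$. The $k(k+1)/2$ vertices of the cells are called *sites*.

The sites are the only way to place that many points in $T$ at mutual distance at least $2$, a fact used in [6]. We need a quantitative version. Its proof builds on the triangulation approach to (2) due to Folkman and Graham [13].

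**Lemma 7.** *There is a constant $c_0$ with the following property. Let $k\ge4$ and $0<\xi\le k^{-c_0}$, and obtain $T'$ from $T$ by moving its sides outward by $\xi$. If $P\subset T'$ consists of $k(k+1)/2$ points with mutual distances at least $2$, then every site has exactly one point of $P$ within distance $O(k^2\sqrt\xi)$.*

*Proof.* Scale by $1/2$, so that the distances are at least $1$, and put $n=|P|$. For $T'$, the bound (2) equals $n+\beta$ with $\beta=O(k\xi)$.

Every point of $T'$ is at distance less than $1-1/(10n)$ from $P$. Otherwise we could add it to $P$, and (2) would give the false inequality $n+1\le(n+\beta)(1-1/(10n))^{-2}$.

**(1) Almost all of $T'$ is covered by almost equilateral triangles.** Take a Delaunay triangulation of $P$, and let $H$ be the convex hull of $P$. If there are $b_0$ boundary edges, there are $2n-b_0-2$ triangles. Hence
$$\sum_{\text{triangles }t}\Big(\frac2{\sqrt3}|t|-\frac12\Big)+\sum_{\text{boundary edges }f}\frac{|f|-1}2
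=\frac2{\sqrt3}|H|+\frac{\operatorname{per}(H)}2+1-n\le\beta-\frac2{\sqrt3}|T'\setminus H|.\tag{3}$$

Call a triangle *good* if its circumcenter lies in $T'$, and *bad* otherwise. A good triangle has circumradius less than $1-1/(10n)$, so its angles exceed $30^\circ+\Omega(1/n)$. Its largest angle therefore lies between $60^\circ$ and $120^\circ-\Omega(1/n)$. In particular, its term in (3) is nonnegative.

A bad triangle $t$ is obtuse, and its circumcenter lies beyond its longest edge $f$. Suppose another triangle $t'$ contains $f$. By the Delaunay property, the circumcenter of $t'$ lies on the ray from the midpoint of $f$ through the circumcenter of $t$, at least as far out. So $t'$ is bad, and $f$ is one of its two shorter edges.

Thus each longest edge of a bad triangle is a boundary edge or a shorter edge of another bad triangle. Denote the sides of a bad triangle by $a,b<c$. As all edges have length at least $1$, we get
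$$\sum_{\text{boundary edges }f}(|f|-1)\ge\sum_{\text{bad}}\big((c-1)-(a-1)-(b-1)\big).$$
After substituting this into (3), a bad triangle with obtuse angle $\theta$ contributes
$$\frac2{\sqrt3}|t|-\frac{a+b-c}2=|t|\Big(\frac2{\sqrt3}-\frac{2\cot(\theta/2)}{a+b+c}\Big)\ge0.48\,|t| .$$
All contributions are now nonnegative. So the good triangles cover $T'$ up to area $O(\beta)$, and each has area $\sqrt3/4+O(\beta)$. By the bound on its largest angle, each good triangle has sides $1+O(\beta)$.

**(2) Good triangles have good neighbors.** Let $pq$ be an edge of a good triangle $t$, and suppose its midpoint $m$ is at distance at least $1/4$ from the boundary of $T'$. By (1), some good triangle $t'$ contains a point $x$ strictly on the other side of $pq$, within $O(\sqrt\beta)$ of $m$.

Some vertex of $t'$ is within $1/\sqrt3+O(\beta)$ of $x$. All points of $P$ other than $p$ and $q$ are at distance at least $\sqrt3/2-O(\beta)$ from $m$. So this vertex is $p$ or $q$, say $p$.

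Since $t'$ does not overlap $t$, one of its edges at $p$ lies between the rays $pq$ and $px$. That edge ends within $O(\sqrt\beta)$ of $q$, and hence at $q$. So $t'$ shares the edge $pq$ with $t$.

**(3) Propagation.** By (1), some good triangle contains a point within $O(\sqrt\beta)$ of a corner of $T'$. It then has a vertex that close to the corner. As it lies in $T'$ and is almost equilateral, it is within $O(\sqrt\beta)$ of the corner cell.

By (2), we can pass from a cell to any adjacent cell and find a good triangle close to it. Each step changes the error in direction by $O(\beta)$, and every cell is reached in $O(k)$ steps. Therefore every site has a point of $P$ within $O(k\sqrt\beta+k^2\beta)$. There is only one such point, because the points of $P$ are at distance at least $1$. ∎

## 6 Hardness for Triangles

We reduce from the following problem, which is strongly $\mathsf{NP}$-hard by a result of Hulett, Will and Woeginger [14].

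> **Distinct Target Sums.** Given positive integers $a_1,\dots,a_m$ and $b_1,\dots,b_m$, and pairwise distinct positive integers $c_1,\dots,c_m$ with $\sum a_i+\sum b_i=\sum c_i$, can the $a_i$ be matched with the $b_j$ so that the $m$ sums are $c_1,\dots,c_m$?

Put
$$q=\max\{m+7,\ \max c_i,\ \max a_i+\max b_j\},$$
$$k=2q+4,\qquad g=k^3,\qquad M=100g,\qquad\eta=k^{-C},$$
where $C$ is a sufficiently large absolute constant. Let $Q_0$ and $Q$ be the triangles obtained from $T$ by moving its sides outward by $1$ and by $1+g\eta$, respectively. The container will be $Q$.

An edge of a cell is a *wall edge* if it lies on a side of $T$, and an *inner edge* otherwise. A wall edge is *regular* if neither end is a corner of $T$. Each side has $2q+1$ regular edges. For a wall edge $vw$, directed counterclockwise, let $e$ be its unit direction and $\nu$ the inward unit normal.

### 6.1 Pockets

The unit circles centered at the sites form the *reference packing* of $Q_0$. It leaves an *inner pocket* in each cell, a *wall pocket* at each wall edge, and three *corner pockets*.

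Let $\tau=3-2\sqrt2\approx0.1716$. Two circles of radius $\tau$ fit tightly into the wall pocket of $vw$, with centers
$$v+(1-\tau)(e-\nu)\qquad\text{and}\qquad w-(1-\tau)(e+\nu).\tag{4}$$
They touch each other and the wall, and each touches one unit circle.

**Lemma 8.** *Let $\zeta>0$ be small. Consider points of $Q_0$ with mutual distances at least $2\tau-\zeta$, each at distance at least $\tau-\zeta$ from the walls and from the reference circles.*

- *No inner pocket contains such a point.*
- *A wall pocket contains at most two. If it contains two, they are within $O(\zeta)$ of the positions (4).*
- *A corner pocket contains at most four. Moreover, four circles of radius $\tau$ fit into it with positive clearance.*

*Proof.* An inner pocket has inradius $2/\sqrt3-1<0.155$.

In the other pockets, the admissible points form a triangle whose sides are straight or curved inward. This region lies in the convex hull of its three vertices. The sides meet transversally, so the vertices are within $O(\zeta)$ of their positions for $\zeta=0$.

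For a wall pocket, take coordinates with $v=(-1,1)$ and $w=(1,1)$. The vertices for $\zeta=0$ are $(\pm\tau,\tau)$ and $\big(0,1-\sqrt{2\tau+\tau^2}\big)$. They span a triangle with one side of length $2\tau>0.343$ and two sides shorter than $0.278$. Two of its points at distance $2\tau-O(\zeta)$ must be within $O(\zeta)$ of the ends of the longest side. This also excludes a third point.

For a corner pocket, the vertices span an equilateral triangle of side $\sqrt3(1-\tau)-2\sqrt\tau\approx0.6065$. It splits into four triangles of diameter less than $0.304$, which gives the bound of four. Its centroid is at distance more than $0.35>2\tau$ from the vertices. The centroid and the three vertices, moved slightly toward it, are centers with positive clearance. ∎

### 6.2 The Construction

A *displacement* assigns a vector $u_v$ to every site $v$. We think of the circle at $v$ as moving to $v+\eta u_v$. For every edge and every wall edge, respectively, define
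$$x_{vw}=\tfrac12(w-v)\cdot(u_w-u_v),\qquad h_{vw}=x_{vw}+\nu\cdot(u_v+u_w).$$
To first order, $x_{vw}$ is the stretching of the edge, and $h_{vw}$ measures the room in the wall pocket.

At a corner $v$, write $\nu_1,\nu_2$ for the two inward normals. The next identity is a stress balance of the kind used in the rigidity theory of packings [15].

**Lemma 9.** *Every displacement satisfies*
$$\sum_{\text{wall edges}}h_{vw}=-\frac2{\sqrt3}\sum_{\text{inner edges}}x_{vw}-(\sqrt3-1)\sum_{\text{corners}}(\nu_1+\nu_2)\cdot u_v .$$

*Proof.* The sum of $x$ along a lattice line telescopes to its two ends. At a boundary site other than a corner, two inner lines end, and their inward directions add up to $\sqrt3\nu$. Hence the sum of $x$ over the inner edges is $-\sqrt3\sum\nu\cdot u_v$, taken over those sites.

At a corner, the directions of the two sides add up to $\sqrt3(\nu_1+\nu_2)$. Hence the sum of $x$ over the wall edges is $-\sqrt3\sum(\nu_1+\nu_2)\cdot u_v$, taken over the corners. Substitute both expressions into the definition of $h$. ∎

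The *intended displacement* $u^*$ turns the lattice and pushes the corner circles into the corners. Let $o$ be the center of $T$, and let $\mathcal J$ be the counterclockwise rotation by $90^\circ$. Set
$$u_v^*=-2g(\nu_1+\nu_2)\ \text{ at the corners},\qquad u^*_v=\tfrac14\mathcal J(v-o)\ \text{ at all other sites}.$$
Direct substitution shows the following.

- We have $x^*_{vw}=0$ on all inner and regular edges, and $x^*_{vw}>0$ on the other six edges.
- At all boundary sites $\nu\cdot u_v^*\ge-g$, with equality for both walls at a corner.
- On the regular edges of each side, $h^*$ takes the values $-q,\dots,q$.
- On the other six wall edges, $h^*$ is within $k$ of $(\sqrt3-1)g$, and so lies between $0.7g$ and $g$.

By Lemma 9, the values $h^*$ add up to $6(\sqrt3-1)g$.

The instance consists of $k(k+1)/2$ unit circles, called *rocks* as in [6], and $6(k+1)$ *pebbles*. A pebble of *value* $\alpha$ has radius $\tau+\eta\sigma$, where
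$$\sigma=\frac{g+\alpha}{2+\sqrt2}.$$
On one side of $T$, mark the $m$ regular edges with $h^*=c_1,\dots,c_m$. The pebbles have the following values.

1. For every $i$, there are *input pebbles* of values $M+a_i$ and $-M+b_i$.
2. Every unmarked wall edge $vw$ receives its own integer $\ell\in[2,3k]$ and two *filler pebbles*, of values $\ell M+h^*_{vw}$ and $-\ell M$.
3. There are twelve *corner pebbles* of value $4kM$.

Each value is an integer multiple of $M$ plus a remainder of absolute value at most $g$. We call that integer the *level* of the pebble. All pebble radii are $\tau+O(k^4\eta)$.

### 6.3 Correctness

Suppose two pebbles with values $\alpha,\alpha'$ and corresponding numbers $\sigma,\sigma'$ are displaced by $\eta z$ and $\eta z'$ from the positions (4). The first-order conditions for their five contacts are
$$\begin{gathered}
(\nu-e)\cdot(u_v-z)\ge\sqrt2\,\sigma,\qquad(\nu+e)\cdot(u_w-z')\ge\sqrt2\,\sigma',\\
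e\cdot(z'-z)\ge\sigma+\sigma',\qquad\nu\cdot z\ge\sigma-g,\qquad\nu\cdot z'\ge\sigma'-g .
\end{gathered}\tag{5}$$
Their sum is
$$h_{vw}\ge\alpha+\alpha'.\tag{6}$$
Conversely, if (6) holds, choose $z$ and $z'$ to make all conditions except the third one equalities. The third then follows.

**Lemma 10.** *If the instance of Distinct Target Sums is solvable, the rocks and pebbles can be packed into $Q$.*

*Proof.* Place the rocks at $v+\eta u_v^*$. Put each filler pair into the pocket of its edge, and each matched input pair into the marked pocket of its sum. Then (6) holds in every wall pocket, so we can satisfy (5) with $z,z'=O(k^4)$. Put four corner pebbles into each corner pocket.

The distance between two centers is at least the length of its projection onto any direction. So the first-order conditions prevent overlap wherever the undisplaced circles touch, and they are exact at the walls. Everywhere else there is a constant clearance, which displacements of size $O(k^4\eta)$ do not use up. ∎

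The converse allows for rounding the radii.

**Lemma 11.** *Suppose the rocks and pebbles can be packed into $Q$ after each radius is decreased by at most $\eta^2$. Then the instance of Distinct Target Sums is solvable.*

*Proof.* We write $f\gtrsim f'$ for $f\ge f'-k^{O(1)}\eta$, where the exponent does not depend on $C$. We write $f\approx f'$ if this holds in both directions. We repeatedly use that, for a unit vector $y$ and $D>0$,
$$|Dy+z|\le D+y\cdot z+\frac{|z|^2}{2D}.\tag{7}$$

**(1) The rocks are close to the sites.** Scale the rock centers about $o$ by $1/(1-\eta^2)$ and apply Lemma 7 with $\xi=O(g\eta)$. This shows that the centers are $v+\eta u_v$ for a displacement $u$. If $U=\max_v|u_v|$, then $\eta U\le k^{O(1)}\sqrt\eta$.

We improve this bound. By (7), every edge has $x_{vw}\ge-O(\eta U^2+\eta)$. Every boundary site has $\nu\cdot u_v\ge-g-\eta$. The estimates in the next paragraph hold up to an error of $O(k\eta(U^2+1))$.

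At a corner, the two wall conditions imply that the component of $u_v$ along either side, directed away from the corner, is at least $-\sqrt3g$. The component $e\cdot u_v$ is nondecreasing along a side, so $|e\cdot u_v|\le\sqrt3g$ there. An inner line leaves a side in a direction $y=\pm e/2+\sqrt3\nu/2$, so $y\cdot u_v\ge-\sqrt3g$ at its start. The same argument at its other end, together with monotonicity, gives $|y\cdot u_v|\le\sqrt3g$ along the whole line.

Every site lies on at least two of these sides and lines. Therefore
$$U\le4g+O(k\eta(U^2+1)).$$
Since $k\eta U$ is tiny, it follows that $U\le5g$. In particular,
$$x_{vw}\gtrsim0,\qquad\nu\cdot u_v\gtrsim-g,\qquad|h_{vw}|\le20g.\tag{8}$$

**(2) The pebbles form the intended kinds of pairs.** Lemma 8 applies with $\zeta=O(k^4\eta)$. The pockets hold at most $2\cdot3(k-1)+12=6(k+1)$ pebbles, so all of them are full.

The two pebbles in a wall pocket are within $O(k^4\eta)$ of the positions (4). By (7), the conditions (5) hold up to an error of $k^{O(1)}\eta$. If $p_{vw}$ denotes the sum of the two values, then
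$$h_{vw}\gtrsim p_{vw}.\tag{9}$$
Since $h_{vw}\le20g$ and $M=100g$, the two levels add up to at most zero. So no corner pebble lies in a wall pocket, and the corner pebbles fill the corner pockets.

The levels of the remaining pebbles add up to zero. Hence they add up to zero in every wall pocket. It follows that every filler pair stays together, and every input pair has the sum $a_i+b_j$ for some $i,j$.

**(3) All contacts are tight.** The numbers $p_{vw}$ add up to $\sum h^*_{vw}=6(\sqrt3-1)g$. Lemma 9 therefore gives
$$\sum_{\text{wall edges}}(h_{vw}-p_{vw})+\frac2{\sqrt3}\sum_{\text{inner edges}}x_{vw}+(\sqrt3-1)\sum_{\text{corners}}\big((\nu_1+\nu_2)\cdot u_v+2g\big)=0 .$$
Every term is $\gtrsim0$ by (8) and (9). So $h_{vw}\approx p_{vw}$ on all wall edges, and $x_{vw}\approx0$ on all inner edges.

At an interior site, the sum of $x$ over the six incident edges equals the sum of $x$ over the surrounding hexagon. Indeed, if $y_j$ are the six unit directions and $u_j$ the displacements of the neighbors, both sums equal $\sum_j y_j\cdot u_j$. Every regular edge lies on such a hexagon, and all other edges involved are inner or regular. Together with (8), this gives $x_{vw}\approx0$ on the regular edges as well.

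**(4) The rows along the walls are straight.** Let $v^-,v,v^+$ be consecutive sites on a side, none of them a corner. Let $w^\pm$ be the common neighbor of $v$ and $v^\pm$. Expanding the definition of $x$ gives
$$\tfrac{\sqrt3}2\,\nu\cdot(u_{v^-}-2u_v+u_{v^+})
=x_{vw^-}+x_{vw^+}-x_{v^-w^-}-x_{v^+w^+}-x_{w^-w^+}+\tfrac12(x_{v^-v}+x_{vv^+}).$$
The right side is $\approx0$. Consequently, along the regular edges of a side, the second differences of $h$ are $\approx0$, and so are those of $p$.

**(5) The sums are the targets.** Six filler pairs have sums of at least $0.7g$. All other pairs have integer sums in $[-q,q]$. Among the $2q+1\ge15$ regular edges of a side, two consecutive ones therefore carry sums in $[-q,q]$.

By (4), all sums on the regular edges of that side are then at most $q+2q(2q+1)+1<0.7g$. So the six exceptional pairs occupy the six pockets that are not regular.

On each side, the regular pockets now carry $2q+1$ integers in $[-q,q]$. Their second differences are $\approx0$, hence zero. They form an arithmetic progression with difference $0$ or $\pm1$. The difference is not $0$, because at most $m+3<2q+1$ pairs have the same sum.

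Thus each of $-q,\dots,q$ occurs exactly once on each side. Removing the sums of the filler pairs leaves $c_1,\dots,c_m$ as the sums of the input pairs. ∎

This yields the second main result.

**Theorem 4.** *It is strongly $\mathsf{NP}$-hard to decide whether a set of circles with rational radii can be packed into the equilateral triangle of side $1$, even if the density of the set is less than $\pi/\sqrt{12}$.*

*Proof.* Scale the construction so that $Q$ has side $1$. Round all radii down to multiples of $\eta^2/(10k)$. On the original scale, this decreases each radius by less than $\eta^2$. By Lemmas 10 and 11, the resulting set can be packed if and only if the given instance is solvable. The number of circles, and all numerators and denominators, are polynomial in $k$.

On the original scale, every pebble has radius less than $0.1716$. The combined area is therefore at most $\frac\pi2(k+1)(k+0.36)$. The container has area at least $\sqrt3\,(k-1+\sqrt3)^2$. So the density is at most
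$$\frac\pi{\sqrt{12}}\cdot\frac{(k+1)(k+0.36)}{(k+0.73)^2}<\frac\pi{\sqrt{12}} .$$
This proves the theorem. ∎

Theorems 2 and 4 together give the dichotomy announced in the introduction. The hard instances have density $\Delta-\Omega(1/k)$. Hence, unless $\mathsf P=\mathsf{NP}$, no algorithm for density $\Delta-\varepsilon$ runs in time polynomial in both the input length and $1/\varepsilon$.

## 7 The Problem with Squares

Theorems 1–3 and Corollary 1 apply to square and circular containers, but we have not proved Theorem 4 for them. The reduction needs arbitrarily large packings of equal circles whose structure is forced. In the triangle, equality in Oler's inequality provides them. No such family is known for the square.

The hardness proof for squares in [6] avoids this difficulty by starting with a few large circles. That approach cannot reach the threshold. Large circles increase the term $(1-\Delta)A(\rho)$ in Lemma 3, and so they move the hard instances to higher densities.

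**Conjecture.** For every convex semialgebraic container in the plane and every $\delta>\pi/\sqrt{12}$, packing sets of circles of density at most $\delta$ is $\mathsf{NP}$-hard.

## 8 Conclusion

At any fixed density below that of the hexagonal packing, a bounded number of circles decides whether a set can be packed. At that density, this property fails for every convex container, and the problem is already hard for the equilateral triangle.

It would be useful to know the **true size of the worst cases**. Theorem 3 gives an enormous bound, while our example shows only that three circles can be necessary. A small bound would make it practical to compute critical densities.

In **higher dimensions**, Theorem 1 reaches the optimal sphere packing density even where its value is unknown. Whether hardness begins at that density remains open for $d\ge3$.
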